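# Peak reduction in deformation spaces of $G$-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clay and Forester proved that any two reduced trees in a deformation space are joined by slides, inductions and $\mathscr A^{\pm1}$-moves. We prove that the sequence can be chosen to be peak-reduced with respect to any finite family of group elements, as in Whitehead's theorem for free groups. There is no hypothesis on the group or on the stabilizers. In a non-ascending deformation space, the quantity that has no peak is total translation length. In general one must omit one strict ascending loop at each vertex that has one. Without this correction the statement already fails for $BS(2,4)$.

## 1. Introduction

### 1.1 Setting

Let $G$ be any group. A *$G$-tree* is a simplicial tree on which $G$ acts without inversions and with finitely many orbits of edges, considered up to equivariant isomorphism. We write $\Gamma(T)$ for the quotient graph of groups, and $T/F$ for the tree obtained by collapsing a set $F$ of edge orbits.

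A *half-edge* is an oriented edge $e$, regarded as attached at its origin $o(e)$. It is *full* if $G_e=G_{o(e)}$. An edge of $\Gamma(T)$ with a full half-edge is *collapsible* if it is not a loop, and is an *ascending loop* otherwise. An ascending loop is *strict* if only one of its half-edges is full. A tree is *reduced* if it has no collapsible edge.

A *deformation space* $\mathscr D$ consists of all $G$-trees with a given family $\mathcal E$ of elliptic subgroups. By Forester's theorem [F02, Theorem 1.1], any two trees of $\mathscr D$ are joined by collapses of collapsible edges and their inverses, called expansions. The space is *non-ascending* if none of its trees has a strict ascending loop.

The moves of Clay and Forester [CF] are the following.

* A *slide* over an edge $e$ equivariantly moves the origins of some edges from $o(e)$ to $o(\bar e)$. These edges must have stabilizers contained in $G_e$, and must lie in distinct orbits other than those of $e$ and $\bar e$.
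* Suppose a vertex group $H$ carries an ascending loop with monodromy $\phi$, and $\phi(H)\le H'\le H$. An *induction* replaces $H$ by $H'$ and $\phi$ by $\phi|_{H'}$, and composes the inclusions of the other incident edge groups with $\phi$. Its inverse is also called an induction.
* Suppose moreover that the only other edge at this vertex is a non-loop with group $H'$, and that $H'$ is proper in both adjacent vertex groups. An *$\mathscr A^{-1}$-move* shrinks the vertex group to this edge group by an induction and then collapses the edge. Its inverse is an *$\mathscr A$-move*.

### 1.2 Previous results

**Theorem** (Clay–Forester [CF, Theorem 1.1]). *Any two reduced trees in a deformation space are joined by slides, inductions and $\mathscr A^{\pm1}$-moves, with all intermediate trees reduced.*

This is still the general result in use; see for example [AHV]. In non-ascending spaces slides suffice ([F06, Theorem 7.4], [GL, Theorem 7.2]). For generalized Baumslag–Solitar groups, Ascari, Casals-Ruiz and Kazachkov [ACK] add two moves and join totally reduced labelled graphs without changing the number of vertices or edges. Their result concerns labelled graphs, not trees. None of these theorems controls the lengths of group elements along the sequence.

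Such control is called *peak reduction*. It is known for free groups (Whitehead [W], Higgins–Lyndon [HL]) and free products (Collins–Zieschang [CZ]). There are versions for finite group actions on graphs (Krstić [Kr], Krstić–Vogtmann [KV], Krstić–Lustig–Vogtmann [KLV]). These results concern trees with finite edge stabilizers. Papin's algorithm for generalized Baumslag–Solitar groups [P] generalizes a different result of Whitehead, the cut-vertex lemma. To my knowledge, peak reduction was not known for general deformation spaces, even non-ascending ones.

### 1.3 New results

Fix a deformation space $\mathscr D$ and a finite family $W$ of elements of $G$, with repetitions allowed. For a $G$-tree $T$ put
$$\ell(T)=\sum_{g\in W}\ell_T(g),$$
where $\ell_T$ is translation length. The *weight* $|e|$ of an edge of $\Gamma(T)$ is the number of times it is crossed by fundamental segments of the axes of the hyperbolic members of $W$. Thus $\ell(T)=\sum_e|e|$, and collapsing an edge does not change the weights of the other edges. For reduced $T$ define
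$$\|T\|=\ell(T)-\sum_{v\in V\Gamma(T)}\max\{|e| : e\text{ is a strict ascending loop at }v\},$$
with $\max\emptyset=0$.

**Theorem A.** *For any reduced $T,T'\in\mathscr D$ there are reduced trees $T=T_0,\dots,T_n=T'$ in $\mathscr D$ and an index $k$ such that*
$$\|T_0\|\ge\dots\ge\|T_k\|\le\dots\le\|T_n\|,$$
*and each $T_{i+1}$ is obtained from $T_i$ by at most two slides, inductions or $\mathscr A^{\pm1}$-moves. When two are used, the tree between them is reduced and has norm at most $2\max\{\|T\|,\|T'\|\}$.*

The Clay–Forester theorem is the case $W=\emptyset$. Their theorem also allows infinitely many edge orbits, which we do not treat. Nothing is lost if $G$ is finitely generated, since reduced trees are minimal and hence then have finitely many edge orbits.

Theorem A follows from a stricter statement that uses a single kind of move. Call an edge *contractible* if it is collapsible or is a strict ascending loop.

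* Let $\mathscr D^+$ be the set of trees obtained from trees of $\mathscr D$ by collapsing a set, possibly empty, of strict ascending loops based at distinct vertices.
* A *taut* tree is one obtained from a reduced tree of $\mathscr D$ by collapsing one strict ascending loop at each vertex that has one.
* Two taut trees differ by an *exchange* if they are $U/e$ and $U/e'$, for some $U\in\mathscr D^+$ and distinct contractible edges $e,e'$ of $\Gamma(U)$.

**Theorem B.** *Any two taut trees are joined by a sequence of exchanges $S_0,\dots,S_n$ such that, for some $0\le i\le j\le n$,*
$$\ell(S_0)>\dots>\ell(S_i)=\dots=\ell(S_j)<\dots<\ell(S_n).$$
*All taut trees have isomorphic $G$-sets of edges.*

**Corollary C.** *If $\mathscr D$ is non-ascending, any two reduced trees are joined by slides, through reduced trees, so that $\ell$ first strictly decreases, then is constant, and then strictly increases. In particular, a reduced tree that no slide shortens minimizes $\ell$ on $\mathscr D$, and any two reduced minimizers are joined by length-preserving slides.*

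For Outer space, Corollary C is Whitehead's theorem. In ascending spaces the correction term in $\|T\|$ cannot be dropped, however many moves are allowed in each step.

**Proposition D.** *For every $r\ge1$ there are reduced trees $T,T'$ in the standard deformation space of $BS(2,4)$, and a finite family $W$, with the following property. Every sequence from $T$ to $T'$ whose consecutive terms differ by at most $r$ slides, inductions or $\mathscr A^{\pm1}$-moves contains a tree $U$ with $\ell(U)>\max\{\ell(T),\ell(T')\}$.*

The strategy of lowering one peak at a time, and the counting in Lemma 3.3, follow Higgins and Lyndon [HL]. Our star blow-ups are the ideal edges of [CV] and [KV]. The inequalities we use are akin to submodularity on trees [Ko]. For one-edge splittings, families of trees related by inductions were already treated as a unit in [C] and [AHV]. The new ingredients are the graph $\Gamma^+$ of §2 and the analysis of peaks at vertices whose groups are ascending HNN extensions. Apart from standard facts about actions on trees, the only result we assume is Forester's theorem.

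## 2. Taut trees

### 2.1 The graph $\Gamma^+$

For a $G$-tree $U$, form $\Gamma^+(U)$ from $\Gamma(U)$ by adding a vertex $\infty$ and reattaching every half-edge that is not full to $\infty$. The non-loops of $\Gamma^+(U)$ are exactly the contractible edges.

**Lemma 2.1.** *If $e$ is contractible then, up to isolated vertices, $\Gamma^+(U/e)$ is obtained from $\Gamma^+(U)$ by contracting $e$.*

*Proof.* Orient $e$ so that it is full. If $\bar e$ is also full, collapsing $e$ merges two vertices with the same group, and no half-edge changes its status. Otherwise $e$ joins $o(e)$ to $\infty$ in $\Gamma^+(U)$. Collapsing $e$ then strictly enlarges the group at $o(e)$, so none of the half-edges that were there is full afterwards. The other half-edges keep their status. ∎

A *base* of $U$ is the edge set of a maximal forest of $\Gamma^+(U)$. By Lemma 2.1, a forest $F$ is a base if and only if $U/F$ has no contractible edge.

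### 2.2 Horotrees and stars

A *horotree* for $K\le G$ is a $K$-tree $X$ whose quotient is a single strict ascending loop, and whose elliptic subgroups are the subgroups of $K$ lying in $\mathcal E$.

Each vertex $x$ of a horotree is the origin of exactly one full half-edge. Call its other end $sx$. The map $s$ is equivariant, $K_x\subsetneq K_{sx}$, and any two *upward rays* $x,sx,s^2x,\dots$ merge. There is therefore a height function $h$ with $h(sx)=h(x)+1$, and an epimorphism $\chi\colon K\to\mathbb Z$ with $h(kx)=h(x)+\chi(k)$. For a second horotree $X'$ we write $s'$ and $\chi'$.

**Lemma 2.2.** *Let $X$ be a horotree for $K$, let $x\in X$, and let $t\in K$ satisfy $tx=sx$.*

1. *If $X'$ is another horotree for $K$, then $\chi'=\chi$, and some $y\in X'$ satisfies $K_x\le K_y$ and $ty=s'y$.*
2. *Let $H\le K$ lie in $\mathcal E$, with $K_x\le H\le tHt^{-1}$. Then $K/H$, with $s(kH)=ktH$, is a horotree. The map $\pi\colon kx\mapsto kH$ commutes with $s$.*

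*Proof.* The kernel of $\chi$ consists of the elliptic elements, and equals $\bigcup_{n\ge0}t^nK_xt^{-n}$. It fixes no vertex of $X$, so it is not in $\mathcal E$.

(1) The epimorphisms $\chi$ and $\chi'$ have the same kernel, so $\varepsilon=\chi'(t)$ is $\pm1$. Choose $y$ fixed by $K_x$. The vertices $t^\varepsilon y$ and $s'y$ have the same height, so after moving $y$ far enough up we have $t^\varepsilon y=s'y$. If $\varepsilon=-1$, then $t^nK_xt^{-n}\le K_y$ for all $n\ge0$. This gives $\ker\chi\in\mathcal E$, a contradiction.

(2) The map $s$ is well defined because $t^{-1}Ht\le H$, and it commutes with $\pi$. Upward rays merge because they do in $X$. Since $H\le\ker\chi$, heights are defined on $K/H$, so the graph is a tree. If $H=tHt^{-1}$, then $H$ contains $\ker\chi$, which is impossible. Hence the loop is strict. The vertex stabilizers lie in $\mathcal E$, and every group elliptic in $X$ is elliptic in $K/H$. ∎

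A *star* for $K$ has vertex set $K/H\sqcup\{*\}$, where $H\in\mathcal E$, and an edge from each $x\in K/H$ to $sx:=*$. We allow $H=K$, and we put $s(*)=*$. In a star or a horotree, the vertices other than $*$ are called *live*. We will often use the following observation.

**(F)** *If $x$ is live, then $sx$ is the only neighbour of $x$ fixed by $K_x$.*

### 2.3 Blow-ups and lifts

Let $\mathscr U$ be the set of $G$-trees in which

* every group in $\mathcal E$ is elliptic,
* every edge stabilizer lies in $\mathcal E$, and
* every vertex stabilizer lies in $\mathcal E$ or has a horotree.

Let $v$ be a vertex of $U\in\mathscr U$, let $K=G_v$, and let $L$ be the $K$-set of half-edges at $v$. A *blow-up* at $v$ is a pair $\alpha=(X,p)$, where $X$ is a star or a horotree for $K$, and $p$ is an equivariant map from $L$ to the vertices of $X$. Replace $v$ by $X$, attach each $l\in L$ at $p(l)$, and extend equivariantly. This gives a tree $U^\alpha\in\mathscr U$ whose new edge is contractible.

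Conversely, let $e$ be a contractible edge of $U\in\mathscr U$. A component of the union of the edges over $e$ is a star if $e$ is collapsible. Otherwise it is a horotree, since a group that is elliptic in $U$ is elliptic in every subtree it preserves. So $U/e\in\mathscr U$, and $U$ is a blow-up of $U/e$.

Call $l\in L$ *tight* for $\alpha$ if $p(l)$ is live and $G_l=K_{p(l)}$. By (F), a half-edge $l$ attached at an interior vertex of a segment fixed by $G_l$ is not tight.

A *lift* of $U\in\mathscr U$ is obtained by blowing up, with a horotree, each vertex orbit whose stabilizer is not in $\mathcal E$. Lifts exist, because edge stabilizers are elliptic in horotrees, and they belong to $\mathscr D$. It follows that $\mathscr U=\mathscr D^+$. A lift is *loose* if no half-edge is tight. Replacing each attaching map $p$ by $s\circ p$ makes any lift loose.

**Lemma 2.3.**

1. *The taut trees are the trees of $\mathscr D^+$ with no contractible edge. A lift of a taut tree $S$ is reduced if and only if each tight half-edge belongs to a loop of $\Gamma(S)$.*
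2. *For reduced $T\in\mathscr D$, the norm $\|T\|$ is the least value of $\ell(S)$ over the taut trees $S$ of which $T$ is a lift.*
3. *Any two taut trees are joined by exchanges, and have isomorphic $G$-sets of edges.*

*Proof.* If $T$ is reduced, the non-loops of $\Gamma^+(T)$ are the strict ascending loops, each joining its vertex to $\infty$. So a base consists of one such loop at each vertex that has one. Hence taut trees have no contractible edge.

Conversely, suppose $S\in\mathscr D^+$ has no contractible edge. Its full half-edges belong to loops, which gives the stated criterion for a lift to be reduced. In particular, loose lifts are reduced. In any lift the added loops form a base. This proves (1) and (2).

Any two bases of a tree $U\in\mathscr D$ are joined by replacing one edge at a time. If bases $F,F'$ differ in one edge, then $U/(F\cap F')$ exhibits an exchange between $U/F$ and $U/F'$. If $e$ is collapsible, adding $e$ to a base of $U/e$ gives a base of $U$. Forester's theorem now shows that all taut trees are joined by exchanges.

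Finally, if $U/e$ and $U/e'$ differ by an exchange, then $e$ and $e'$ are parallel in $\Gamma^+(U)$. So they are full at a common vertex, and their stabilizers are conjugate. ∎

## 3. Peaks

Fix a taut tree $S$. For a blow-up $\alpha$ of $S$, let $\tau(\alpha)$ be the set of half-edges of $\Gamma(S)$ represented by tight elements of $L$. We use the same letter for a half-edge of $\Gamma(S)$ and a chosen representative in $L$.

A *pivot* of $\alpha$ is a half-edge $a$ with $a\in\tau(\alpha)$ and $\bar a\notin\tau(\alpha)$. By Lemma 2.1, all non-loops of $\Gamma^+(S^\alpha)$ are parallel to the new edge. So an old edge is contractible in $S^\alpha$ exactly when one of its half-edges is a pivot, and collapsing it then gives a taut tree.

In §§3–4, a *move* means a blow-up $\alpha$ together with a pivot $a$. The trees $S_\alpha=S^\alpha/a$ are exactly the trees that differ from $S$ by an exchange. Writing $|\alpha|$ for the weight of the new edge, we have
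$$\ell(S_\alpha)-\ell(S)=|\alpha|-|a|.$$
The move is *shortening* if this number is negative.

Throughout, $\alpha$ and $\beta$ are moves with pivots $a$ and $b$. They form a *peak* if $\ell(S_\alpha)\le\ell(S)$ and $\ell(S_\beta)\le\ell(S)$, with at least one inequality strict. In that case
$$|\alpha|+|\beta|<|a|+|b|.\tag{1}$$
The pair is *good* if it is not a peak, or if $S_\alpha$ and $S_\beta$ are joined by exchanges with all intermediate trees shorter than $S$. Concatenating paths gives the following rule.

**(I)** *If $\gamma$ is shortening, and $(\alpha,\gamma)$ and $(\gamma,\beta)$ are good, then $(\alpha,\beta)$ is good.*

**Proposition 3.1.** *Every pair of moves at a taut tree is good.*

*Proof of Theorem B, assuming Proposition 3.1.* Start with the sequence given by Lemma 2.3(3). If an interior term is at least as long as both of its neighbours and longer than one of them, replace it by finitely many shorter trees. This decreases lexicographically the list that counts the terms of each length, longest first. So the process stops. A sequence with no such term has the required shape. The statement about edges is in Lemma 2.3(3). ∎

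The rest of this section contains general tools. Proposition 3.1 is proved in §4.

### 3.1 Compatible blow-ups

Two blow-ups $\alpha,\beta$ are *compatible* if $S$ has a refinement $U\in\mathscr D^+$ with two new edge orbits, also written $\alpha,\beta$, which form a base and satisfy $U/\beta=S^\alpha$ and $U/\alpha=S^\beta$.

**Lemma 3.2.** *Moves with compatible blow-ups form a good pair.*

*Proof.* Assume they form a peak. The bases $\{a,\beta\}$ and $\{\alpha,b\}$ of $U$ give $S_\alpha$ and $S_\beta$. Bases that share an edge give trees that are equal or differ by an exchange.

If $\{a,b\}$ is a base, it gives an intermediate tree that is shorter than $S$, by (1). Otherwise the edges $a$ and $b$ are equal or parallel in $\Gamma^+(U)$. Then $\{b,\beta\}$ and $\{\alpha,a\}$ are bases, and each shares an edge with both of the given bases. Their trees have lengths $\ell(S)+|\alpha|-|b|$ and $\ell(S)+|\beta|-|a|$. By (1), one of them is shorter than $S$. ∎

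Blow-ups at vertices in different orbits are compatible. So from now on, $\alpha=(X,p)$ and $\beta=(X',q)$ are based at the same vertex $v$. They are compatible in each of the following cases.

**(C1)** *$X'$ is a star, and there is an equivariant map $\sigma$ from its live vertices to $X$ with $p(l)=\sigma(q(l))$ whenever $q(l)\ne*$.* To build $U$, join each live $y\in X'$ to $\sigma(y)\in X$ by an edge. Attach $l$ at $q(l)$ if this is live, and at $p(l)$ otherwise.

**(C2)** *$X=X'$ and $q(l)\in\{p(l),sp(l)\}$ for all $l$.* To build $U$, subdivide $X$ and attach $l$ at the midpoint of $[p(l),q(l)]$.

### 3.2 Comparing weights

Each time one of the fundamental segments of the axes of $W$ passes through a vertex in the orbit of $v$, translate that vertex to $v$ and record the pair $(l,l')\in L\times L$ of half-edges used. This gives a finite list of *turns*. Blowing up inserts the segment $[p(l),p(l')]$ at each turn. Hence
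$$|\alpha|=\sum_{(l,l')}d_X(p(l),p(l'))+\begin{cases}\kappa&\text{if $X$ is a horotree,}\\0&\text{if $X$ is a star.}\end{cases}\tag{2}$$
Here $\kappa\ge0$ comes from the members of $W$ that are conjugate into $K$ and hyperbolic in $\mathscr D$. Each contributes the absolute value of $\chi$ on its conjugate in $K$. By Lemma 2.2, $\kappa$ does not depend on the horotree.

Let $Z=X\times X'$ be the product graph, with metric $d_X+d_{X'}$. Put
$$P=(p,q)\colon L\to Z,\qquad A=P(a),\qquad B=P(b).$$
Formula (2) gives the following principle.

**(L)** *Let $X_1,X_2$ be stars or horotrees, with no more horotrees among them than among $X,X'$. Let $(f_1,f_2)\colon Z\to X_1\times X_2$ be equivariant and $1$-Lipschitz. Then the blow-ups $\gamma_i=(X_i,f_i\circ P)$ satisfy $|\gamma_1|+|\gamma_2|\le|\alpha|+|\beta|$.*

For $z\in Z$ with at least one live coordinate, define the *corner star* $\mu_z$ as follows. Its live vertices are the points of $Kz$. It attaches $l$ at $P(l)$ if $P(l)\in Kz$, and at $*$ otherwise. By (C1), $\mu_z$ is compatible with both $\alpha$ and $\beta$.

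Call $z$ and $z'$ *separated* if $Kz\ne Kz'$ and no two points of $Kz\cup Kz'$ are adjacent. Then each edge of $Z$ has at most one endpoint in this union, so (L) gives
$$|\mu_z|+|\mu_{z'}|\le|\alpha|+|\beta|.\tag{3}$$

**Lemma 3.3.** *Let $(\alpha,\beta)$ be a peak.*

1. *If $\gamma,\gamma'$ are moves with pivots $a,b$, and $|\gamma|+|\gamma'|\le|\alpha|+|\beta|$, then one of them is shortening.*
2. *Let $\gamma_1,\dots,\gamma_4$ be blow-ups, and put $\tau_i=\tau(\gamma_i)$. Suppose that $|\gamma_1|+|\gamma_3|$ and $|\gamma_2|+|\gamma_4|$ are both at most $|\alpha|+|\beta|$, and that*
$$\tau_3=\tau_1\sqcup\tau_2\sqcup\tau_4,\qquad a\in\tau_1\cup\tau_2\subseteq\tau(\alpha),\qquad b\in\tau_1\cup\tau_4\subseteq\tau(\beta).$$
*Then some $\gamma_i$, with a suitable pivot, is shortening.*

*Proof.* Part 1 is immediate from (1).

For part 2, partition the half-edges of $\Gamma(S)$ into $Q_i=\tau_i$ for $i=1,2,4$, and the complement $Q_3$ of $\tau_3$. An edge with exactly one half-edge in $Q_i$ supplies a pivot for $\gamma_i$. We have
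$$a\in Q_1\cup Q_2,\quad\bar a\in Q_3\cup Q_4,\qquad b\in Q_1\cup Q_4,\quad\bar b\in Q_2\cup Q_3.$$
Let $I$ be the pair of indices occupied by $a,\bar a$, and $J$ the pair occupied by $b,\bar b$. Thus $I$ is one of $13,14,23,24$, and $J$ is one of $12,13,24,34$.

If some $i\in I$ and $j\in J$ differ by $2$, then $|\gamma_i|+|\gamma_j|<|a|+|b|$, and we are done. Otherwise $\{I,J\}=\{13,24\}$. The heavier of the edges $a,b$ then supplies pivots for two blow-ups whose total weight is less than $2\max\{|a|,|b|\}$. One of these is shortening. ∎

Since $K_A=G_a=K_{p(a)}$, we have $a\in\tau(\mu_A)\subseteq\tau(\alpha)$. So $a$ is a pivot of $\mu_A$, and likewise $b$ is a pivot of $\mu_B$. Inequality (3), Lemmas 3.2 and 3.3(1), and rule (I) now give:

**(S)** *If $A$ and $B$ are separated, then $(\alpha,\beta)$ is good.*

## 4. Every pair is good

In each proof of this section we may assume that $(\alpha,\beta)$ is a peak.

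### 4.1 Near pairs

Call $\alpha$ and $\beta$ *near* if $X=X'$ and $d(p(l),q(l))\le1$ for all $l$.

**Lemma 4.1.** *Near pairs are good.*

*Proof.* Let $\gamma_1$ attach $l$ at the upper of $p(l),q(l)$, and let $\gamma_3$ attach it at the lower. Here $sx$ is regarded as above $x$. By (C2), both are compatible with $\alpha$ and $\beta$.

For an edge $\epsilon$ of $X$, let $f_\epsilon$ be the indicator function of the side of $\epsilon$ containing its upper end. Then $d(x,x')=\sum_\epsilon|f_\epsilon(x)-f_\epsilon(x')|$. Composing $f_\epsilon$ with the attaching maps of $\gamma_1$ and $\gamma_3$ gives the maximum and the minimum of $f_\epsilon p$ and $f_\epsilon q$. For real numbers,
$$|\max(i,j)-\max(i',j')|+|\min(i,j)-\min(i',j')|\le|i-i'|+|j-j'|.$$
So (2) gives $|\gamma_1|+|\gamma_3|\le|\alpha|+|\beta|$.

Choose a live $x$, and put $\gamma_2=\mu_{(x,sx)}$ and $\gamma_4=\mu_{(sx,x)}$. These two points lie in different orbits, since there are no inversions. Every point of the two orbits has coordinates at odd distance from each other, so no two such points are adjacent. Thus (3) applies.

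By (F),
$$\tau_1=\tau(\alpha)\cap\tau(\beta),\quad\tau_2=\tau(\alpha)\setminus\tau(\beta),\quad\tau_3=\tau(\alpha)\cup\tau(\beta),\quad\tau_4=\tau(\beta)\setminus\tau(\alpha).$$
Lemma 3.3(2) gives a shortening move compatible with both $\alpha$ and $\beta$. Apply Lemma 3.2 and (I). ∎

### 4.2 Pulling along a star

In this subsection $X'$ is a star and $y=q(b)$, so $K_y=G_b$.

Let $X''$ be a star or a horotree. Let $\pi\colon X\to X''$ be an equivariant map sending edges to edges, and let $\sigma$ be an equivariant map from the live vertices of $X'$ to $X''$. Put
$$R=\{(x,y')\in Z : y'\ne*,\ \pi x=\sigma y'\}.$$
Define $f\colon Z\to X''$ as follows. If $y'=*$ or $(x,y')\in R$, put $f(x,y')=\pi x$. Otherwise let $f(x,y')$ be the neighbour of $\pi x$ in the direction of $\sigma y'$. Then:

**(P)** *No two points of $R$ are adjacent. The map $f$ collapses each edge that meets $R$, and sends every other edge to an edge.*

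This is immediate for edges in $X\times\{*\}$, and for edges from $(x,*)$ to $(x,y')$. For an edge from $(x,y')$ to $(x',y')$ with $y'$ live, the vertices $\pi x$ and $\pi x'$ are adjacent. If one of them is $\sigma y'$, both endpoints are sent to $\sigma y'$. Otherwise both vertices move one step towards $\sigma y'$ and remain adjacent.

Now let $c\in X$ be fixed by $K_y$. Take $X''=X$, $\pi=\mathrm{id}$ and $\sigma(ky)=kc$. Write $\alpha^c=(X,f\circ P)$ and $\mu^c=\mu_{(c,y)}$. Here $R=K(c,y)$, so (P) and (L) give
$$|\alpha^c|+|\mu^c|\le|\alpha|+|\beta|.\tag{4}$$
Also, $\alpha^c$ is near $\alpha$.

Call $c$ *sharp* if it is live and $K_c=K_y$. If $c$ is sharp, then $sc$ is not. Put $N=\{l\in\tau(\alpha):q(l)=*\}$. We claim that
$$\tau(\alpha^c)=\begin{cases}N\sqcup\tau(\mu^c)\sqcup\tau(\mu^{sc})&\text{if $c$ is sharp,}\\N&\text{otherwise.}\end{cases}\tag{5}$$
Half-edges with $q(l)=*$ do not move. If $q(l)=y$, then $G_l\le K_y$, so $G_l$ fixes the segment $[p(l),c]$. The new position of $l$ is either interior to this segment or equal to $c$. So $l$ is tight for $\alpha^c$ exactly when its new position is $c$, the vertex $c$ is live, and $G_l=K_y=K_c$. Under the last two conditions, (F) shows that the new position is $c$ exactly when $p(l)\in\{c,sc\}$. This proves (5).

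Say that $\alpha$ is *anchored* to $\beta$ if $q(a)=*$ or $A\in KB$.

**Lemma 4.2.** *Suppose $(\alpha,\beta)$ is a peak, $c$ is sharp, $p(b)\in\{c,sc\}$, and $a\in N\cup\tau(\mu^c)$. Then there is a shortening move $\gamma$ such that either $\gamma$ is a corner star, or $\gamma\in\{\alpha^c,\alpha^{sc}\}$ and $\gamma$ is anchored to $\beta$.*

*Proof.* By (4) and (5), Lemma 3.3(2) applies to
$$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(\mu^c,\alpha^{sc},\alpha^c,\mu^{sc}).$$
Every tight half-edge $l$ of $\alpha^{sc}$ has $q(l)=*$. Every tight half-edge $l$ of $\alpha^c$ with $q(l)=y$ is attached at $c$, and so is $b$. Hence both blow-ups are anchored to $\beta$, whichever pivot is chosen. ∎

**Lemma 4.3.** *If $X'$ is a star and $\alpha$ is anchored to $\beta$, then $(\alpha,\beta)$ is good.*

*Proof.* Let $C=p(q^{-1}(y))$ and $c=p(b)\in C$. The set $C$ is a finite union of $K_y$-orbits, and $K_y$ fixes $c$. So $C$ has finite diameter $\Delta$. We use induction on $\Delta$. If $\Delta=0$, the blow-ups are compatible by (C1).

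Let $\Delta>0$. Moving all points of $C$ one step towards any $c'\in C$ decreases the diameter. Indeed, if one of two points lies between $c'$ and the other, their images lie on a segment of length at most $\Delta-1$ starting at $c'$. Otherwise their distance drops by $2$.

By Lemmas 3.2 and 4.1, the inductive hypothesis and (I), it now suffices to find a shortening move that is either a corner star, or is of the form $\alpha^{c'}$ with $c'\in C$ and is anchored to $\beta$.

Since $\alpha$ is anchored, passing to $\alpha^c$ moves neither $a$ nor $b$. If $\bar a\notin\tau(\alpha^c)$, then $a$ is a pivot of $\alpha^c$, and this move is anchored to $\beta$. Apply Lemma 3.3(1) to $\alpha^c$ and $\mu^c=\mu_B$.

If $\bar a\in\tau(\alpha^c)$, then since $\bar a\notin\tau(\alpha)$, formula (5) shows that $c$ is sharp and $\bar a\in\tau(\mu^{sc})$. In particular $sc\in C$. Also $a\in N\cup\tau(\mu^c)$, because $\alpha$ is anchored. Lemma 4.2 gives the required move. ∎

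### 4.3 Aligned horotrees

**Lemma 4.4.** *Let $X$ and $X'$ be horotrees. Suppose that $A=(x,y)$, that $B\in\{(x,y),(sx,y)\}$, and that $(sx,s'y)\in KA$. Then $(\alpha,\beta)$ is good.*

*Proof.* We have $K_x=G_a\le K_y=G_b\le K_{sx}$. So $\pi(kx)=ky$ and $\sigma(ky)=k\,sx$ define equivariant maps between the vertex sets of $X$ and $X'$. Clearly $\sigma\pi=s$, and the last hypothesis gives $\pi\sigma=s'$.

*A common tree.* If $\pi$ or $\sigma$ is injective, it is an isomorphism of horotrees. Use it to identify $X$ with $X'$, and put $Y=X$ and $m=1$.

Otherwise, let $Y$ have the disjoint union of the two vertex sets as its vertices, with upward edges $u\to\pi u$ for $u\in X$ and $w\to\sigma w$ for $w\in X'$. Put $m=2$. Upward rays in $Y$ merge and do not close up, so $Y$ is a tree.

In both cases, stabilizers strictly increase upwards in $Y$, and $s,s'$ move a vertex $m$ steps up. Moreover,
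$$d_Y(p(a),q(a))\le1,\qquad d_Y(p(b),q(b))\le1.\tag{6}$$
We prove that every pair of moves on $X,X'$ satisfying (6) is good.

Two vertices of $Y$ are *comparable* if one lies on the upward ray from the other. For $(u,w)\in Z$, let $\rho(u,w)$ be $d_Y(u,w)$ if they are comparable, and $d_Y(u,w)+1$ otherwise. We use induction on $\sum_{l\in K\backslash L}\rho(P(l))$.

Suppose first that $d_Y(p(l),q(l))\le1$ for all $l$. If $m=1$, the pair is near. If $m=2$, it is compatible: replace $v$ by $Y$ and attach $l$ at the lower of $p(l),q(l)$. Collapsing either orbit of edges of $Y$ recovers one of the two blow-ups.

*A $1$-Lipschitz map.* In general, define $\Phi\colon Z\to Z$ as follows.

* If $d_Y(u,w)\le1$, then $\Phi$ fixes $(u,w)$.
* If $u,w$ are incomparable, then $\Phi(u,w)=(su,s'w)$.
* Otherwise each of $u,w$ moves $m$ steps in $Y$ towards the other.

In the last case $d_Y(u,w)>m$, because this distance is odd when $m=2$.

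To see that $\Phi$ is $1$-Lipschitz, it suffices by symmetry to consider an edge from $(u,w)$ to $(su,w)$.

If $u,w$ are comparable, then $u,su,w$ lie on one upward ray. Give them coordinates $0,m,n$. On this ray, $\Phi(i,j)$ is $(i+m,j-m)$, $(i,j)$ or $(i-m,j+m)$, according as $j-i\ge2$, $|j-i|\le1$ or $j-i\le-2$. If the same rule applies to $(0,n)$ and $(m,n)$, their images are adjacent in $Z$. Otherwise their images are $(m,n-m)$ and $(m,n)$, or $(0,n)$ and $(0,n+m)$. These are again adjacent.

If $w$ is incomparable with both $u$ and $su$, the images are $(su,s'w)$ and $(s^2u,s'w)$. Finally, if $w$ is comparable with $su$ only, it lies below $su$. Then $\Phi(su,w)$ is either $(su,w)$, or $(u',s'w)$ with $su'=su$. Both are adjacent to $\Phi(u,w)=(su,s'w)$.

*The inductive step.* Let $\alpha_1,\beta_1$ be the blow-ups given by the coordinates of $\Phi\circ P$. By (L), $|\alpha_1|+|\beta_1|\le|\alpha|+|\beta|$. By (6), $a$ and $b$ do not move. A half-edge $l$ that does move ends strictly above $p(l)$ or $q(l)$, so it is not tight. Thus $a$ and $b$ are pivots of $\alpha_1$ and $\beta_1$. By Lemma 3.3(1), one of these moves is shortening. By symmetry, say it is $\alpha_1$.

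The pair $(\alpha,\alpha_1)$ is near. The pair $(\alpha_1,\beta)$ satisfies (6), and $\rho$ has decreased for every half-edge that moved. Indeed, comparable vertices stay comparable, and the distance drops by $m$ with one exception. The exception occurs when $m=2$, the vertices are incomparable, and their upward rays meet one step above $p(l)$. In that case the distance is unchanged and the vertices become comparable. So $(\alpha_1,\beta)$ is good by induction, and (I) applies. ∎

### 4.4 The remaining cases

**Lemma 4.5.** *If one of $X,X'$ is a star, then $(\alpha,\beta)$ is good.*

*Proof.* Let $X'$ be a star. By Lemma 4.3 we may assume $q(a)\ne*$ and $KA\ne KB$. After translating $a$, we have $A=(x,y)$ and $B=(c,y)$, with $x\ne c$ and $K_x\le K_y\le K_c$.

Suppose $d(x,c)\ge2$. Adjacent points of $KA\cup KB$ must have the same second coordinate, which we may take to be $y$. The points with this coordinate are $(c,y)$ and the points $(kx,y)$ with $k\in K_y$. All the vertices $kx$ are at the same distance, at least $2$, from $c$. So no two of these points are adjacent, and (S) applies.

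Otherwise $c=sx$ by (F). If $X$ is a star, then $p(b)=*$, and Lemma 4.3 applies with $\alpha$ and $\beta$ interchanged. So let $X$ be a horotree.

If $K_x=K_y$, then $x$ is sharp and $a\in\tau(\mu^x)$. Apply Lemma 4.2 at $x$. The resulting move forms good pairs with both $\alpha$ and $\beta$, by Lemmas 3.2, 4.1 and 4.3. So (I) applies.

It remains to treat $K_x\subsetneq K_y\le K_{sx}$. Lemma 2.2(2), with $H=K_y$, makes $Ky$ the vertex set of a horotree $X''$ such that $\pi(kx)=ky$ commutes with the successor maps. Use the construction of §4.2 with this $\pi$ and with $\sigma=\mathrm{id}$. Then $R=KA$. By (P) and (L), the blow-up $\gamma=(X'',f\circ P)$ satisfies
$$|\mu_A|+|\gamma|\le|\alpha|+|\beta|.$$

The blow-up $\gamma$ attaches both $a$ and $b$ at $y$, so $b\in\tau(\gamma)$. If $q(l)=*$, then $l$ is not tight for $\gamma$, because $\pi$ strictly enlarges stabilizers. If $q(l)\ne*$, then $l$ is attached at $q(l)$ or in the interior of $[\pi p(l),q(l)]$, a segment fixed by $G_l$. Hence $\tau(\gamma)\subseteq\tau(\beta)$, and $b$ is a pivot of $\gamma$.

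By Lemma 3.3(1), $\mu_A$ or $\gamma$ is shortening. The corner star $\mu_A$ is compatible with $\alpha$ and $\beta$. The pair $(\alpha,\gamma)$ is good by Lemma 4.4. The pair $(\gamma,\beta)$ is good by Lemma 4.3, since the two moves have the same pivot. Apply (I). ∎

**Lemma 4.6.** *If $X$ and $X'$ are horotrees, then $(\alpha,\beta)$ is good.*

*Proof.* In both trees, $d(u,ku)\equiv\chi(k)\pmod2$. So points in one $K$-orbit of $Z$ are at even distance.

By (S), we may assume after a translation that $A$ and $B$ are equal or adjacent. Interchanging $\alpha$ and $\beta$ if necessary, we have $A=(x,y)$ and $B=(c,y)$ with $d(x,c)\le1$. Since $K_x\le K_y\le K_c$, observation (F) gives $c\in\{x,sx\}$. By Lemma 4.4 we may assume $(sx,s'y)\notin KA$. By Lemma 4.5 and (I), it now suffices to find any shortening move whose tree is a star.

We claim that
$$d(A,kA)\ge4\qquad\text{for all }k\in K\setminus K_y.\tag{7}$$
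Such a $k$ moves both $x$ and $y$. If (7) fails, then by parity it moves each of them to a neighbour. Replacing $k$ by $k^{-1}$ if necessary, we have $kx=sx$. Then $K_{ky}\ge K_{sx}\ge K_y$, so $ky=s'y$ by (F). This has been excluded.

Define a star blow-up $\nu$ with live vertices $Ky$ as follows. Send $z\in Z$ to $ky$ if $d(z,kA)\le1$, and to $*$ if there is no such $k$. Then compose with $P$. By (7), this is well defined, and no edge of $Z$ has its endpoints sent to different live vertices. An edge that meets $KA$ has both endpoints sent to the same vertex. So (L) gives
$$|\mu_A|+|\nu|\le|\alpha|+|\beta|.$$

Let $l$ be tight for $\nu$ and attached at $y$. Then $G_l=K_y$ fixes $P(l)$, so $d(P(l),A)\le1$. By (F),
$$P(l)\in\{(x,y),\ (x,s'y),\ (sx,y)\}.$$

If $K_x\ne K_y$, only the third point is fixed by $K_y$. So it is $B$, and $\tau(\nu)=\tau(\mu_B)$. Thus $b$ is a pivot of $\nu$, and Lemma 3.3(1) applies to $\mu_A$ and $\nu$.

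If $K_x=K_y$, all three points have stabilizer $K_y$. They lie in different orbits, since the stabilizer of the first coordinate is respectively equal to, properly contained in, and properly contains that of the second. The last two points are separated, since their orbits lie at odd distance from $A$. By (3), Lemma 3.3(2) applies to
$$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(\mu_{(x,y)},\ \mu_{(x,s'y)},\ \nu,\ \mu_{(sx,y)}).$$
In both cases we obtain a shortening star. ∎

Lemmas 4.5 and 4.6 prove Proposition 3.1, and hence Theorem B.

## 5. Returning to reduced trees

**Lemma 5.1.** *Any two reduced lifts of a taut tree $S$ are joined by slides and inductions through reduced lifts of $S$.*

*Proof.* By Lemma 2.3(1), we may work at one vertex orbit at a time. Let $(X,p)$ and $(X',q)$ be the two blow-ups there.

Suppose $X=X'$. For each orbit $Kl$ in turn, move $l$ one edge at a time along $[p(l),q(l)]$. This segment is fixed by $G_l$, so each step is a slide over the ascending loop. At interior vertices $l$ is not tight, so all the trees are reduced.

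It remains to join some loose lift using $X$ to some loose lift using $X'$. Choose $x,t,y$ as in Lemma 2.2(1), and put
$$H_i=K_y\cap t^iK_xt^{-i}\qquad(i\ge0).$$
Then $H_0=K_x$. For large $n$ we have $H_n=K_y$, because $K_y$ is elliptic in $X$ and so fixes some $s^nx$. Moreover,
$$H_i\le H_{i+1}\le tH_it^{-1}.$$
By Lemma 2.2(2), each $X_i=K/H_i$ is a horotree, with $X_0=X$ and $X_n=X'$. Composing an attaching map with the projection $X_i\to X_{i+1}$ is an induction: in the notation of §1.1, take $H=H_i$, $\phi(g)=t^{-1}gt$ and $H'=t^{-1}H_{i+1}t$. It takes loose lifts to loose lifts. ∎

**Lemma 5.2.** *Let $S=U/e$ and $S'=U/e'$ differ by an exchange.*

1. *If neither $e$ nor $e'$ is a loop of $\Gamma(U)$, then $S$ and $S'$ have reduced lifts that differ by a slide.*
2. *Otherwise they have reduced lifts joined by two slides, or by a slide and an $\mathscr A^{\pm1}$-move. The intermediate tree is reduced and has norm at most $\ell(S)+\ell(S')$.*

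*Proof.* All non-loops of $\Gamma^+(U)$ are parallel. Orient $e,e'$ so that they are full and have a common origin $u$. Let $\widehat U$ be a loose lift of $U$. The vertex $u$ is not blown up, since its group is an edge group. A half-edge of $U$ is full in $\widehat U$ exactly when it is full in $U$.

Each vertex $x$ over $u$ is the origin of exactly one edge $e_x$ over $e$ and exactly one edge $e'_x$ over $e'$. Let $\Lambda_x$ be the set of half-edges at $x$ that do not lie over $e,\bar e,e',\bar e'$.

If $e$ is not a loop, then $\widehat U/e$ is a lift of $S$. It is reduced, since by Lemma 2.1 its only contractible edges are the added ascending loops. The same holds for $e'$.

(1) In $\widehat U/e$, slide $\Lambda_x$ over $e'_x$. The result is $\widehat U/e'$.

(2) By symmetry, let $e$ be a loop. Then all non-loops of $\Gamma^+(U)$ join $u$ to $\infty$. In particular, $\bar e$ and $\bar e'$ are not full. Every full half-edge of $\widehat U$ away from $u$ belongs to a loop, and the operations below do not affect these loops.

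Let $T$ be obtained from $\widehat U$ by sliding $e'_x$ and $\Lambda_x$ over $e_x$. This is a lift of $S$. Let $T_1$ be obtained from $T$ by sliding $\Lambda_x$ over $e'_x$. In both trees the moved half-edges are not full, and $e$ is the only full half-edge at $u$. So both trees are reduced.

Let $V$ be obtained from $T_1$ by sliding $e'_x$ back to $x$. Equivalently, $V$ is $\widehat U$ with $\Lambda_x$ slid over $e'_x$. If $e'$ is a loop, then $V$ is a lift of $S'$. It is reduced, because its only full half-edges at $u$ are $e$ and $e'$.

If $e'$ is not a loop, then in $T_1$ the vertex $u$ carries only the loop $e$ and the edge $e'$. The group of $e'$ is the image of the monodromy of $e$, and it is proper in both adjacent vertex groups. The corresponding $\mathscr A^{-1}$-move passes to $V$ and collapses $e'$. Its result is $V/e'=\widehat U/e'$, a reduced lift of $S'$.

It remains to bound $\|T_1\|$. Let $|e|,|e'|$ denote weights in $U$, and let $\lambda$ be the total weight of the other edges of $U$. Let $\omega$ be the weight of $e'$ in $V$. A slide changes only the weight of the edge that is slid over. So collapsing $e$ and the added loops in $T_1$ gives $\|T_1\|\le\lambda+\omega$.

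Subdivide $e'_x$ in $\widehat U$ and attach $\Lambda_x$ at the midpoint. Collapsing the first half gives $\widehat U$, and collapsing the second gives $V$. So the first half has weight $\omega$ and the second has weight $|e'|$. The first half is a non-loop that is full at both ends. An axis crossing it must therefore continue, at each end, along an edge in another orbit. Counting at the two ends gives
$$\omega\le|e'|+2\lambda,\qquad\omega\le2|e|+|e'|.$$
Averaging, $\omega\le|e|+|e'|+\lambda$. Hence
$$\|T_1\|\le(\lambda+|e'|)+(\lambda+|e|)=\ell(S)+\ell(S').\qquad∎$$

*Proof of Theorem A.* Call a sequence of at most two Clay–Forester moves through reduced trees a *step*. We first claim that any two reduced trees of norm at most $M$ are joined by steps whose endpoints have norm at most $M$ and whose middle trees have norm at most $2M$.

By Lemma 2.3(2), the two trees are lifts of taut trees of length at most $M$. By Theorem B, these are joined by exchanges through taut trees of length at most $M$. Every reduced lift of such a tree has norm at most $M$. Lift each exchange by Lemma 5.2, and join successive lifts of the same taut tree by Lemma 5.1. This proves the claim.

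Norms are non-negative integers. If $T$ does not have minimal norm, apply the claim with $M=\|T\|$ to join it to a tree that does, and stop at the first endpoint of smaller norm. Repeating this gives a sequence of steps of non-increasing norm from $T$ to a minimizer. Do the same for $T'$, and join the two minimizers by the claim. ∎

*Proof of Corollary C.* If $\mathscr D$ is non-ascending, then $\mathscr D^+=\mathscr D$ and the taut trees are the reduced trees. Each is its own unique lift, so every exchange is a slide by Lemma 5.2(1). Now apply Theorem B. The minimum of $\ell$ on $\mathscr D$ is attained at a reduced tree, since collapsing does not increase $\ell$. This gives the final assertions. ∎

## 6. Proof of Proposition D

We use a standard formula [CM, §1]. If the axes or fixed sets of two tree automorphisms $g,h$ are disjoint and at distance $d$, then the translation length of $gh$ is the sum of their translation lengths plus $2d$.

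Let $G=\langle w,t\mid t^{-1}w^2t=w^4\rangle$, and let $T'$ be the Bass–Serre tree of this HNN extension. Put $u_j=t^jw^2t^{-j}$, so that $u_{j+1}^2=u_j$. In $T'$ the element $w$ fixes only the vertex with stabilizer $\langle w\rangle$, and $u_1\notin\langle w\rangle$ by Britton's lemma. So $\langle w,u_1\rangle$ is not elliptic.

Fix $k>9^r$ and put $u=u_k$. Then
$$G=\langle u,t,w\mid t^{-1}ut=u^2,\ u^{2^k}=w^2\rangle.$$
This presentation describes a graph of groups with vertex groups $\langle u\rangle$ and $\langle w\rangle$, an edge between them, and an ascending loop at the first. Its Bass–Serre tree $T$ is reduced and has the same elliptic subgroups as $T'$.

Let $W$ consist of $k$ copies of $wt$ and one copy of $uw$. We have
$$\ell_T(wt)=3,\quad\ell_T(uw)=2,\qquad\ell_{T'}(wt)=1,\quad\ell_{T'}(uw)\le2k.$$
So $\max\{\ell(T),\ell(T')\}=3k+2$. Let $U$ be any tree of the deformation space with $\ell(U)\le3k+2$. There are two cases.

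* *The fixed set of $w$ misses the axis of $t$.* Then $\ell_U(wt)\ge3$, so $\ell_U(uw)\le2$.
* *The element $w$ fixes a vertex $x$ on the axis of $t$.* Then $u_j$ fixes $t^jx$. Since $\langle w,u_1\rangle$ is not elliptic, $w$ does not fix $tx$, and $u_1$ does not fix $x$. Hence $u$ fixes $t^kx$ but not $t^{k-1}x$. So $[x,t^kx]$ is the shortest segment between the fixed sets of $w$ and $u$, and $\ell_U(uw)\ge2k$.

The tree $T$ is in the first case and $T'$ is in the second.

An expansion multiplies translation lengths by at most $3$: sending each old vertex to the centre of its star sends each edge to a path of length at most $3$. Collapses do not increase translation lengths. Each Clay–Forester move is a composition of collapses and at most two expansions [CF, §2]. So $r$ moves multiply the translation length of $uw$ by at most $9^r<k$, and cannot lead from the first case to the second. Every sequence as in the proposition therefore contains a tree with $\ell(U)>3k+2$. ∎

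## References

[ACK] D. Ascari, M. Casals-Ruiz, I. Kazachkov, *On the isomorphism problem for cyclic JSJ decompositions: vertex elimination*, arXiv:2507.16482.

[AHV] N. Andrew, S. Hughes, M. Valiunas, *Outer automorphisms of HNN extensions of abelian groups*, arXiv:2610.28750.

[C] M. Clay, *Deformation spaces of $G$-trees and automorphisms of Baumslag–Solitar groups*, Groups Geom. Dyn. 3 (2009).

[CF] M. Clay, M. Forester, *Whitehead moves for $G$-trees*, Bull. London Math. Soc. 41 (2009); arXiv:0710.2107.

[CM] M. Culler, J. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. 55 (1987).

[CV] M. Culler, K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986).

[CZ] D. Collins, H. Zieschang, *Rescuing the Whitehead method for free products I: Peak reduction*, Math. Z. 185 (1984).

[F02] M. Forester, *Deformation and rigidity of simplicial group actions on trees*, Geom. Topol. 6 (2002).

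[F06] M. Forester, *Splittings of generalized Baumslag–Solitar groups*, Geom. Dedicata 121 (2006).

[GL] V. Guirardel, G. Levitt, *Deformation spaces of trees*, Groups Geom. Dyn. 1 (2007).

[HL] P. Higgins, R. Lyndon, *Equivalence of elements under automorphisms of a free group*, J. London Math. Soc. 8 (1974).

[KLV] S. Krstić, M. Lustig, K. Vogtmann, *An equivariant Whitehead algorithm and conjugacy for roots of Dehn twist automorphisms*, Proc. Edinburgh Math. Soc. 44 (2001).

[Ko] V. Kolmogorov, *Submodularity on a tree: unifying $L^\natural$-convex and bisubmodular functions*, Proc. MFCS 2011.

[Kr] S. Krstić, *Actions of finite groups on graphs and related automorphisms of free groups*, J. Algebra 124 (1989).

[KV] S. Krstić, K. Vogtmann, *Equivariant outer space and automorphisms of free-by-finite groups*, Comment. Math. Helv. 68 (1993).

[P] C. Papin, *Whitehead algorithm for automorphisms of generalized Baumslag–Solitar groups*, arXiv:2107.12805.

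[W] J. H. C. Whitehead, *On equivalent sets of elements in a free group*, Ann. of Math. 37 (1936).
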